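# The elliptic cycle algebra as a coordinate ring: a short proof of Cao's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao proved that the motives generated by an elliptic curve are the compact dg modules over an explicit equivariant algebra of algebraic cycles. We give a short proof, the same with or without complex multiplication. The cycle algebra is built by the same formula as the coordinate ring $\mathbb Q[x_{ij},t]/(1-t\det)$ of $GL_2$. This reduces the theorem to the identity $(\mathcal O(G)\otimes V)^G=V$.

## 1. Introduction

Let $E$ be an elliptic curve over a field $k$ of characteristic zero. We treat two cases together.

* **(I)** $K=\mathbb Q$ and $G=GL_2$.
* **(II)** $K=\operatorname{End}_k(E)\otimes\mathbb Q$ is imaginary quadratic, and $G=\mathbb G_m^2$ is the diagonal torus of $GL_{2,K}$.

Let $F$ be the standard two-dimensional representation of $G$, and put $L=\wedge^2F$. In Voevodsky's category $\mathbf{DM}=\mathbf{DM}(k,K)$, write
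$$M(E)=\mathbf 1\oplus M[1]\oplus\mathbf 1(1)[2].$$
Let $\mathbf{DMEM}$ be the full idempotent complete rigid tensor triangulated subcategory generated by $M(E)$. A *tensor functor* means a strong symmetric monoidal functor, and a *lax tensor functor* means a lax symmetric monoidal one.

Let $A=\mathcal E_{ell}$ be Cao's cycle algebra, recalled in §3. It is a commutative dg algebra in representations of $G$. Let $D_A^G$ be the derived category of equivariant dg $A$-modules.

**Theorem.** *There is an exact, fully faithful tensor functor*
$$\Phi:D_A^G\longrightarrow\mathbf{DM}$$
*that preserves direct sums and satisfies $\Phi(A\otimes F)\cong M$ and $\Phi(A\otimes L)\cong\mathbf 1(1)$. On compact objects it restricts to an equivalence of tensor triangulated categories*
$$(D_A^G)^c\simeq\mathbf{DMEM}.$$

### Previous results

The analogue for mixed Tate motives is due to Spitzweck [Sp], following Bloch–Kriz [BK] and Kriz–May [KM]; see also Levine [Le2].

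Cao [Ca, Theorems 8.13 and 8.15] obtained a lax tensor functor on $D_A^G$ and the equivalence on compact objects. He treats case (I) for curves without complex multiplication, and case (II). His proof computes the cohomology of $A$ one isotypic component at a time, and repeats the computation for sheaves. It compares Hom groups by matching multiplicities in two Clebsch–Gordan expansions. The check that the functor induces this comparison is left to the reader, and the parallel computations for case (II) are omitted. I know of no other proof for the cycle algebra; the later paper [CT] quotes the result from [Ca].

Iwanari [Iw1, Iw2] proved such an equivalence much more generally, including for all abelian varieties, but for an abstractly constructed algebra. His proof rests on a universal property of the derived $\infty$-category of representations of $GL_n$. Deducing Cao's theorem from it would also require a homotopy coherent comparison of that algebra with the cycle algebra.

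### What is new

The contribution is the proof. Its key step, Proposition 3, matches the definition of $A$ term by term with the usual presentation of $\mathcal O(G)$. This shows at once that $\Phi$ is a tensor functor, and full faithfulness then follows by duality.

The cohomology computations, the multiplicity count and the separate treatment of complex multiplication are no longer needed. The comparison takes place in the ordinary category $\mathbf{DM}$, so no $\infty$-categorical universal property is needed either. We use no result of Cao or Iwanari.

The statement is also slightly stronger than Cao's. The functor is strong monoidal and fully faithful on all of $D_A^G$, and case (I) allows any $E$.

Several ideas are borrowed. The form of $\Phi$ comes from Spitzweck, Levine and Cao. Lemma 1 and the use of the regular representation are familiar in Tannakian theory, in particular from O'Sullivan's work on Chow motives [OS] and from [Iw1].

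## 2. Standard facts

**(A) Motives** [CD1, §7; CD2, §§5.3, 11.1; Le2, §3]. Put $T=K_{tr}(\mathbb P^1)/K_{tr}(\infty)$, which represents $\mathbf 1(1)[2]$. A *spectrum* $X=(X_r)_{r\geq0}$ is a symmetric $T$-spectrum of complexes of Nisnevich sheaves of $K$-vector spaces with transfers. Spectra form a symmetric monoidal model category with homotopy category $\mathbf{DM}$. Suspension spectra of smooth varieties are cofibrant.

The functor from spectra to $\mathbf{DM}$ is a lax tensor functor that preserves sums, shifts and cones. It inverts *level equivalences*, the maps that are isomorphisms in $\mathbf{DM}^{\rm eff}$ at each level. In particular, short exact sequences give distinguished triangles.

Every spectrum admits a level equivalence to a levelwise fibrant spectrum $R$. For such an $R$ and smooth $U$,
$$H^n(R_r(U))=\operatorname{Hom}_{\mathbf{DM}^{\rm eff}}(M(U),R_r[n]).$$
Moreover, $R$ is fibrant if the maps $R_r\to\underline{\operatorname{Hom}}(T,R_{r+1})$ are isomorphisms in $\mathbf{DM}^{\rm eff}$. By cancellation [Vo, §4.3], this holds when $R$ is level equivalent to $\Sigma^\infty T^{\otimes q}$.

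The compact objects of $\mathbf{DM}$ form the rigid category $\mathbf{DM}_{gm}$, and $\operatorname{End}(\mathbf 1)=K$.

**(B) Cycles.** Let $z_q(U)$ be the $K$-vector space on the integral closed subschemes of $U\times\mathbb A^q$ that are quasi-finite and dominant over a component of $U$. This defines a sheaf with transfers.

Let $Cz_q$ be its alternating cubical complex. In degree $-n$, its sections over $U$ are the elements of $z_q(U\times\square^n)$ that are alternating under the symmetries of the cube $\square^n=\mathbb A^n$. It is naturally quasi-isomorphic to the Suslin complex, as a complex of presheaves. External product, followed by the alternating projection, is associative and is graded commutative up to permuting the factors [Le1, §2.5; Le3, §1]. We use two properties.

* **(B1)** Restriction from $\mathbb P^1$ to $\mathbb A^1$ and external product give isomorphisms $T^{\otimes q}\to Cz_q$ in $\mathbf{DM}^{\rm eff}$ [Vo, §4.1].
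* **(B2)** For smooth quasi-projective $U$, the natural map
$$H^n(Cz_q(U))\to\operatorname{Hom}_{\mathbf{DM}^{\rm eff}}(M(U),Cz_q[n])$$
is bijective [FV, Theorem 8.1; Vo, §4.2].

**(C) The motive of $E$** [DeM, Kü]. Multiplication by $n$ on $E$ acts by $1,n,n^2$ on the three summands of $M(E)$. Also $\wedge^2M\cong\mathbf 1(1)$ and $\wedge^3M=0$.

**(D) Dg modules** [Ke, §§3–5; KM, Part III]. Since $\operatorname{Rep}G$ is semisimple, the usual theory of dg modules applies to any commutative dg algebra $A$ in $\operatorname{Rep}G$. The category $D_A^G$ is the homotopy category of cell modules, with tensor product $\otimes_A$. Cell modules are built from shifts of the modules $A\otimes V$, with $V$ a finite-dimensional representation. We have
$$\operatorname{Hom}(A\otimes V,N[n])=H^n(V^\vee\otimes N)^G.$$
The $A\otimes V$ are compact. They generate $D_A^G$ as a localizing subcategory and $(D_A^G)^c$ as a thick subcategory.

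**(E) Idempotents** [BN, §3]. For an endomorphism $p$ of a complex or spectrum $X$, put
$$X[p^{-1}]=\varinjlim\,(X\xrightarrow{p}X\xrightarrow{p}\cdots).$$
If $p^2=p$, this is $pX$. If $X$ is a spectrum and $p^2=p$ holds in $\mathbf{DM}$, then $X\to X[p^{-1}]$ is the projection onto the image of $p$ in $\mathbf{DM}$.

## 3. The cycle algebra

Write $[f]$ for the graph of an endomorphism $f$ of $E$. By (C), the finite correspondence $p=\frac12([1]-[-1])$ projects $M(E)$ onto $M[1]$.

In case (I), let $J$ have one element $j$, and put $p_j=p$ and $F_j=F$.

In case (II), choose $\iota\in\operatorname{End}_k(E)$ with $\iota^2=-d$ for an integer $d>0$, and a scalar $\alpha\in K$ with $\alpha^2=-d$. Put $J=\{+,-\}$, let $F_\pm$ be the coordinate lines in $F$, and set
$$p_\pm=\tfrac12\bigl([1]\pm\alpha^{-1}[\iota]\bigr)\circ p.$$

In both cases the $p_j$ induce orthogonal idempotents on $M(E)$ with sum $p$, by (C). Denote their images by $M_j[1]$. Then
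$$M=\bigoplus_jM_j,\qquad F=\bigoplus_jF_j,\qquad G=\prod_jGL(F_j).$$

For $w=(j_1,\dots,j_a)\in J^a$, put $F_w=F_{j_1}\otimes\dots\otimes F_{j_a}$, and let $p_w$ be pullback by the correspondence $p_{j_1}\times\dots\times p_{j_a}$. For $a,q\geq0$ define
$$Y(w,q)=K[1]^{\otimes a}\otimes K[-2]^{\otimes q}\otimes Cz_q(E^a)[p_w^{-1}],\tag{1}$$
$$B(a,q)=\Bigl(\bigoplus_{w\in J^a}F_w\otimes L^{-q}\otimes Y(w,q)\Bigr)_{\Sigma_a\times\Sigma_q}.\tag{2}$$
The subscript denotes coinvariants. The symmetric groups permute the factors of $E^a$ and $\mathbb A^q$ and the corresponding tensor factors, with Koszul signs.

External product of cycles extends to the localizations in (1), by
$$(p_w^{-n}x)(p_{w'}^{-n}x')=p_{ww'}^{-n}(xx').$$
It makes $B=\bigoplus B(a,q)$ a commutative dg algebra in $\operatorname{Rep}G$.

We will see in Proposition 3 that $H^0(B(2,1))^G$ is one-dimensional. Choose any invariant cocycle $\eta$ representing a generator, and put
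$$A=B/(1-\eta).\tag{3}$$
Equivalently, $A$ is the direct sum, over all values of $2q-a\in\mathbb Z$, of the colimits of
$$B(a,q)\xrightarrow{\eta}B(a+2,q+1)\xrightarrow{\eta}\cdots.$$

**Comparison with Cao's notation.** Our $B(a,q)$ is his $\mathcal E_{a,a-q}$, and the sum of colimits is his $\mathcal E_{ell}$ [Ca, §4]. The factor $K[1]^{\otimes a}$ accounts for his signs. He specifies the generator $\eta$ by a divisor on $E^2$; any cocycle representing it will do. In case (I), inverting $p_w$ just takes the cycles that are odd in each factor of $E^a$, so (2) is his definition.

In case (II), Cao tensors the cycle complex with $F^{\otimes a}$ over $\operatorname{End}_G(F^{\otimes a})$ [Ca, Definition 7.1 and Remark 7.2]. This algebra acts on the cycle complex only up to homotopy, so his formula needs an interpretation. The algebra is generated by the permutations and the projectors $p_w$ onto the $F_w$. Hence, for a complex $X$ on which it does act,
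$$X\otimes_{\operatorname{End}_G(F^{\otimes a})}F^{\otimes a}
=\Bigl(\bigoplus_wXp_w\otimes F_w\Bigr)_{\Sigma_a}.$$
Formula (2) is this expression, with the image of a homotopy idempotent taken as in (E).

Note that (1)–(3) preserve quasi-isomorphisms compatible with products, permutations and the $p_w$. So any such replacement of the cycle complexes on which Cao's formula makes literal sense gives an algebra quasi-isomorphic to $A$.

## 4. Proof of the theorem

### Step 1. From representations to motives

**Lemma 1.** *There is a $K$-linear tensor functor $\omega:\operatorname{Rep}G\to\mathbf{DM}$ that preserves sums, with $\omega(F_j)=M_j$ and $\omega(L)\cong\mathbf 1(1)$.*

*Proof.* Put $n=\dim F_j$. We claim that $\wedge^{n+1}M_j=0$ and that $\wedge^nM_j$ is invertible. In case (I) this is (C). In case (II),
$$\mathbf 1(1)\cong\wedge^2M_+\oplus(M_+\otimes M_-)\oplus\wedge^2M_-.$$
Exactly one summand is nonzero, since $\operatorname{End}(\mathbf 1(1))$ is a field. Conjugation of the coefficient field $K$ exchanges the two outer summands. So both vanish and $M_+\otimes M_-\cong\mathbf 1(1)$, which proves the claim.

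There are no nonzero $GL(F_j)$-maps between distinct tensor powers of $F_j$. By Schur–Weyl duality [Pr, Chapter 9], $\operatorname{End}_{GL(F_j)}(F_j^{\otimes a})$ is the quotient of $K[\Sigma_a]$ by the two-sided ideal generated by the antisymmetrizer on $n+1$ letters, with no relation if $a\leq n$. Thus $F_j^{\otimes a}\mapsto M_j^{\otimes a}$ defines a tensor functor.

This functor extends to finite sums and summands, that is, to polynomial representations. The category of all finite-dimensional representations is obtained from these by formally inverting $\wedge^nF_j$. Its image is invertible, so the functor extends again.

Take the tensor product of these functors over $j\in J$, and extend to infinite direct sums by semisimplicity. Finally, $\omega(L)=\wedge^2M\cong\mathbf 1(1)$. ∎

### Step 2. The cycle complexes as spectra

For a spectrum $X$, put $\Gamma X=X_0(\operatorname{Spec}k)$. Evaluation at $\operatorname{Spec}k$ is a Nisnevich stalk, so $\Gamma$ is exact and preserves sums. Call $X$ *good* if the natural map
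$$H^n(\Gamma X)\longrightarrow\operatorname{Hom}_{\mathbf{DM}}(\mathbf 1,X[n])$$
is bijective for all $n$.

Fibrant spectra are good. Goodness is preserved by shifts, cones, summands and levelwise quasi-isomorphisms. It is preserved by sums because $\mathbf 1$ is compact. It is therefore also preserved by cokernels of monomorphisms and by sequential colimits.

Define spectra $\mathcal Z(a,q)$ by
$$\mathcal Z(a,q)_r(U)=Cz_{q+r}(E^a\times U).$$
Here $\Sigma_r$ permutes the last $r$ coordinates of $\mathbb A^{q+r}$, and the bonding maps are external product with $T\to z_1$. The group $\Sigma_a\times\Sigma_q$ acts through $E^a$ and the first $q$ coordinates. External product gives pairings of spectra
$$\mathcal Z(a,q)\otimes\mathcal Z(a',q')\to\mathcal Z(a+a',q+q'),$$
where the blocks of affine coordinates are reordered from $(q,r,q',r')$ to $(q,q',r,r')$.

Replace $Cz_q(E^a)$ by $\mathcal Z(a,q)$ in (1)–(3). This gives spectra $\mathcal Y(w,q)$, and commutative algebras $\mathcal B$ and $\mathcal A=\mathcal B/(1-\eta)$ in spectra with $G$-action. By construction,
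$$\Gamma\mathcal B=B,\qquad\Gamma\mathcal A=A.$$

**Lemma 2.** *The spectra $\mathcal Y(w,q)$ are good. In $\mathbf{DM}$ there are isomorphisms*
$$\mathcal Y(w,q)\cong\omega(F_w^\vee\otimes L^q)$$
*compatible with the unit, products and permutations.*

*Proof.* By (B1), the natural map $u:\Sigma^\infty T^{\otimes q}\to\mathcal Z(0,q)$ is a level equivalence. Choose a level equivalence $\mathcal Z(0,q)\to R$ with $R$ levelwise fibrant. Then $R$ is fibrant, by (A).

By (B2), the map $\mathcal Z(0,q)\to R$ is a quasi-isomorphism on sections over every smooth quasi-projective $U$, at every level. Replacing $U$ by $E^a\times U$ shows the same for
$$\mathcal Z(a,q)\longrightarrow\underline{\operatorname{Hom}}(K_{tr}(E^a),R).$$
The target is fibrant and represents the internal Hom in $\mathbf{DM}$. Therefore $\mathcal Z(a,q)$ is good, and
$$\mathcal Z(a,q)\cong(M(E)^\vee)^{\otimes a}\otimes T^{\otimes q}.\tag{4}$$

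The isomorphism (4) is adjoint to the evaluation map
$$\mathcal Z(a,q)\otimes K_{tr}(E^a)\to\mathcal Z(0,q),$$
followed by $u^{-1}$. As maps of spectra, evaluation and $u$ commute with the unit, external products and permutations. Hence so does (4). Evaluation also identifies $p_w$ with the transpose of $p_{j_1}\otimes\dots\otimes p_{j_a}$.

By (E), inverting $p_w$ projects the $i$-th factor $M(E)^\vee$ onto $M_{j_i}^\vee[-1]$. These projections are split epimorphisms, so the compatibilities pass to their images. The shifts in (1) now give
$$M_{j_1}^\vee\otimes\dots\otimes M_{j_a}^\vee\otimes\mathbf 1(1)^{\otimes q}\cong\omega(F_w^\vee\otimes L^q).\qquad∎$$

### Step 3. The coordinate ring

For an object $X$ with $G$-action and a finite-dimensional representation $V$, write
$$X_V=(X\otimes V)^G.$$
If $X$ is a commutative algebra, its multiplication makes $V\mapsto X_V$ a lax tensor functor.

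**Proposition 3.** *The space $H^0(B(2,1))^G$ is one-dimensional. For any $\eta$ representing a generator, the spectra $\mathcal A_V$ are good, and*
$$\mathcal A_V\cong\omega(V)$$
*as lax tensor functors of $V$ with values in $\mathbf{DM}$.*

*Proof.* Consider the following bigraded polynomial algebra with $G\times G$-action:
$$S=\operatorname{Sym}\Bigl(\bigoplus_jF_j\boxtimes F_j^\vee\Bigr)\otimes\operatorname{Sym}(L^{-1}\boxtimes L).$$
We form $S_V$ using the first copy of $G$, and regard it as a representation of the second. Expanding the symmetric powers and comparing with (2), we have
$$S(a,q)_V=\Bigl(\bigoplus_w(F_w\otimes L^{-q}\otimes V)^G\otimes(F_w^\vee\otimes L^q)\Bigr)_{\Sigma_a\times\Sigma_q},$$
$$\mathcal B(a,q)_V=\Bigl(\bigoplus_w(F_w\otimes L^{-q}\otimes V)^G\otimes\mathcal Y(w,q)\Bigr)_{\Sigma_a\times\Sigma_q}.$$
Coinvariants under a finite group are the image of the averaging idempotent, so every $K$-linear functor preserves them. By Lemma 2, each $\mathcal B(a,q)_V$ is therefore good, and there is a bigraded isomorphism of lax tensor functors
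$$\mathcal B_V\cong\omega(S_V).\tag{5}$$

Identify $v\boxtimes\varphi$ with the function $g\mapsto\varphi(gv)$ on $\prod_j\operatorname{End}(F_j)$. Then $S$ is the ring of polynomial functions on this space, with one more variable $t$ spanning $L^{-1}\boxtimes L$. The action on functions is
$$((h_1,h_2)f)(g)=f(h_2^{-1}gh_1).$$
An element $tf\in S(2,1)$ is invariant under the first copy of $G$ exactly when $f(gh)=f(g)\det h$. This means that $f=f(1)\det$. So $S(2,1)^G=K\cdot t\det$, with trivial action of the second copy.

By (5) and goodness, $H^0(B(2,1))^G\cong\operatorname{End}(\mathbf 1)=K$. Thus $\eta$ corresponds to $c\,t\det$ for some $c\in K^\times$, and
$$S/(1-c\,t\det)=\mathcal O(G).$$

Both $\eta$ and $t\det$ raise the degree $q$, so the following sequences are exact:
$$0\to\mathcal B_V\xrightarrow{\,1-\eta\,}\mathcal B_V\to\mathcal A_V\to0,$$
$$0\to S_V\xrightarrow{\,1-c\,t\det\,}S_V\to\mathcal O(G)_V\to0.$$
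The first shows that $\mathcal A_V$ is good. The second splits, by semisimplicity.

Since (5) is multiplicative, it identifies $1-\eta$ with $\omega(1-c\,t\det)$. This map is therefore a split monomorphism in $\mathbf{DM}$, and its cone is its cokernel. So (5) descends to a unique isomorphism
$$\mathcal A_V\cong\omega(\mathcal O(G)_V).$$
The quotient maps and their tensor products are split epimorphisms. Hence this isomorphism is natural and respects products and the unit, as (5) does.

Finally, $\mathcal O(G)_V$ consists of the functions $G\to V$ of the form $g\mapsto g^{-1}v$. Evaluation at $1$ is an isomorphism of representations $\mathcal O(G)_V\cong V$. It is natural in $V$ and respects products and the unit. ∎

### Step 4. The equivalence

Since $\Gamma\mathcal A=A$, the spectrum $\mathcal A$ is an $A$-algebra. For a cell module $N$, put
$$\Phi(N)=(\mathcal A\otimes_AN)^G.$$
This construction preserves homotopies, shifts, cones and sums. It therefore defines an exact functor $D_A^G\to\mathbf{DM}$ that preserves sums. The multiplication and unit of $\mathcal A$ make it a lax tensor functor. By Proposition 3,
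$$\Phi(A\otimes V)=\mathcal A_V\cong\omega(V).$$

*$\Phi$ is a tensor functor.* By Proposition 3, the unit $\mathbf 1\to\Phi(A)$ is invertible, and so is
$$\Phi(N)\otimes\Phi(N')\to\Phi(N\otimes_AN')$$
for $N=A\otimes V$ and $N'=A\otimes V'$. Both sides are exact and preserve sums in each variable. By (D), the map is invertible for all $N$ and $N'$.

*$\Phi$ is fully faithful.* Consider the map
$$\operatorname{Hom}(N,N'[n])\longrightarrow\operatorname{Hom}(\Phi N,\Phi N'[n]).\tag{6}$$

First let $N=A$ and $N'=A\otimes V$. A morphism is given by the image of $1$, a cocycle $x$ in $(A\otimes V)^G=\Gamma\mathcal A_V$. The functor $\Phi$ sends this morphism to multiplication by $x$, whose composite with the unit $\mathbf 1\cong\Phi(A)$ is $x$ itself. So (6) is the natural map
$$H^n(\Gamma\mathcal A_V)\to\operatorname{Hom}(\mathbf 1,\mathcal A_V[n]).$$
It is bijective because $\mathcal A_V$ is good.

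The module $A\otimes V$ has dual $A\otimes V^\vee$, and tensor functors preserve duals. Thus (6) for the pair $(A\otimes V,\,A\otimes V')$ is identified with (6) for $(A,\,A\otimes V^\vee\otimes V')$, and is bijective.

Now fix $N=A\otimes V$. Both $N$ and $\Phi N\cong\omega(V)$ are compact. So the $N'$ for which (6) is bijective for all $n$ form a localizing subcategory, which by (D) is all of $D_A^G$. For fixed $N'$, the $N$ with this property also form a localizing subcategory. Hence (6) is always bijective.

*The image.* The category $(D_A^G)^c$ is idempotent complete and is the thick subcategory generated by the $A\otimes V$. Since $\Phi$ is exact and fully faithful, the essential image of $(D_A^G)^c$ is the thick subcategory generated by the $\omega(V)$, for $V$ finite-dimensional.

This subcategory is closed under tensor products and duals, and it contains
$$M(E)\cong\omega(K)\oplus\omega(F)[1]\oplus\omega(L)[2].$$
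So it contains $\mathbf{DMEM}$. Conversely, every irreducible $V$ is a summand of some $F^{\otimes a}\otimes L^b$ with $b\in\mathbb Z$, so $\omega(V)$ lies in $\mathbf{DMEM}$. The image is therefore $\mathbf{DMEM}$, and the theorem is proved. ∎

**Remark.** The functor $\Phi$ is isomorphic to Cao's. The $r$-th level of his spectrum is $(\mathcal A_0\otimes_AN\otimes L^r)^G[2r]$, where $\mathcal A_0$ is level zero of $\mathcal A$. Passing from $\Sigma_q$-coinvariants to $\Sigma_{q+r}$-coinvariants gives maps
$$\mathcal B(a,q)_r\to\mathcal B(a,q+r)_0\otimes L^r[2r].$$
They respect products, and hence $\eta$ and the bonding maps. They are quasi-isomorphisms by (B1) and (B2), since permutations act trivially on $T^{\otimes(q+r)}$ in $\mathbf{DM}^{\rm eff}$. Taking colimits along $\eta$, tensoring with a cell module $N$ and taking invariants gives a natural level equivalence between the two functors.
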